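\documentclass[12pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\dq}{\overline{\partial}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[A direct approach to $\dq$ at regular exceptional sets]
{A direct approach to the $\dq$-equation at isolated singularities
with regular exceptional set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that an isolated singularity of an analytic set $Y\subset\C^n$ is resolved
with a regular exceptional set $X$. Ruppenthal gave a condition on the cohomology of
the powers of the normal bundle of $X$ under which the $\dq$-equation for
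$(0,1)$-forms is solvable in $L^2$ on punctured Stein domains in $Y$. We give a short
proof of this theorem. It consists of finitely many Cousin problems on $X$, the
H\"ormander--Demailly theorem with an explicit weight, and an integration by parts.
The same construction yields his results on continuous solutions for bounded forms
and on H\"older estimates on cones.
\end{abstract}

\maketitle

\section{Introduction}

On a bounded pseudoconvex domain in $\C^n$, every square-integrable $\dq$-closed
$(0,1)$-form has a square-integrable primitive. On the regular part of a singular
Stein space this may fail, and one would like to read off the obstructions from a
desingularization. We consider the case of an isolated singularity whose exceptional
set is a manifold.

Throughout, $Y\subset\C^n$ is a closed analytic set of pure dimension $d$ whose only
singular point is the origin. For $U\subset Y$ we write $U^*=U\setminus\{0\}$. Norms
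of forms on $Y^*$ and the volume form $dV_Y$ come from the euclidean metric of $\C^n$,
and $\dq$ is taken in the sense of distributions on $Y^*$. We fix a desingularization
$\pi:M\to Y$ such that $X=\pi^{-1}(0)$ is a regular hypersurface, and we identify
$M\setminus X$ with $Y^*$. The normal bundle of $X$ is denoted by $N$.

Let $(s,t)\in\C\times\C^{d-1}$ be local coordinates on $M$ with $X=\{s=0\}$. Then
$\pi^*dV_Y=\delta\,dV_{\C^d}$, where $\delta$ is the sum of the squared moduli of the
$d\times d$ minors of the Jacobian matrix of $\pi$. These minors have no common zero
outside $X$. By R\"uckert's Nullstellensatz and the compactness of $X$, there is a
least integer $k_0\geq1$ such that near each point of $X$
\begin{equation}\label{eq:k0}
\delta\geq c\,|s|^{2k_0}\quad\mbox{ for some } c>0.
\end{equation}
The main theorem of Ruppenthal's paper \cite{Ru1} is the following.

\begin{thm}\label{thm:l2}
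Suppose that $H^1(X,\OO(N^\mu))=0$ for every $\mu\leq k_0$. Let
$\Omega\subset\subset Y$ be a Stein domain containing the origin. Then every
$\dq$-closed $\omega\in L^2_{0,1}(\Omega^*)$ has a primitive $\eta\in L^2(\Omega^*)$
with
$$\|\eta\|_{L^2(\Omega^*)}\leq C_\Omega\,\|\omega\|_{L^2_{0,1}(\Omega^*)},$$
where $C_\Omega$ does not depend on $\omega$.
\end{thm}

Our $k_0$ equals the index used in \cite{Ru1} whenever the latter is defined
(see section \ref{sec:remark}).

The argument in \cite{Ru1} identifies a neighborhood of $X$ with a neighborhood of the
zero section in $N$, a step which in general needs further cohomological conditions
(cf.\ \cite{GoSt}). It then expands cohomology classes along the fibers of $N$, using
vanishing and extension theorems together with a result of Forn{\ae}ss, {\O}vrelid and
Vassiliadou \cite{FOV1}, and finally extends the solution to $\Omega^*$. This method
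was carried further for cones in \cite{Ru2}.

Much more is known today about the $L^2$-cohomology of isolated singularities.
{\O}vrelid and Vassiliadou \cite{OvVa} describe it in all degrees $(0,q)$ by means of
an arbitrary resolution; see also \cite{Ru3}. They rely on the estimates for complete
K\"ahler metrics in \cite{FOV2} and on theorems of Yau and Karras about local
cohomology. To pass from the cohomology of the resolution to the cohomology of $X$,
one needs in addition Grauert's comparison theorem or a substitute for it.

The purpose of this paper is to show that Theorem \ref{thm:l2} requires none of these
results, and no negativity of $N$. Our strategy has three steps.

\vspace{2mm}
{\bf 1.} Solve the equation on polydiscs covering $X$. The hypothesis allows us to
correct the local solutions, one power of $s$ at a time, until they agree to a
prescribed order. Patching them leaves an error which vanishes to that order.

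\vspace{2mm}
{\bf 2.} Remove the error on all of $\Omega^*$ at once by the H\"ormander--Demailly
theorem. The Jacobian minors of the equations of $Y$ provide a suitable weight, and
this weight prescribes the order in the first step.

\vspace{2mm}
{\bf 3.} Show by Stokes' theorem that, if $d\geq2$, {\it every} primitive of an
$L^2$-form is square-integrable near the origin.

\vspace{2mm}
Each step has a predecessor. The filtration by powers of the ideal of $X$ goes back to
Grauert \cite{Gr}. The second step is a version, with an explicit weight, of the
theorem in \cite{FOV1} on forms vanishing to high order; the idea of compensating the
Ricci curvature of an affine variety by Jacobian minors is taken from Demailly
\cite[\S10]{De2}. The third step corresponds to the case of $(0,1)$-forms in the
injectivity theorem of \cite{FOV2}. Our contribution is to prove these statements
directly and to combine them.

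The first two steps apply to bounded forms as well, and give the two other existence
theorems of \cite{Ru1}. Strongly pseudoconvex domains are understood to have
$C^2$-boundary.

\begin{thm}\label{thm:c0}
Suppose that $H^1(X,\OO(N^{-\mu}))=0$ for every $\mu\geq1$. Let
$\Omega\subset\subset Y$ be a strongly pseudoconvex domain containing the origin. Then
every $\dq$-closed $\omega\in L^\infty_{0,1}(\Omega^*)$ has a primitive
$\eta\in C^0(\ol\Omega)$ with
$\|\eta\|_{C^0(\ol\Omega)}\leq C_\Omega\|\omega\|_{L^\infty_{0,1}(\Omega^*)}$.
\end{thm}

\begin{thm}\label{thm:hoelder}
If moreover $Y$ is a cone and $\pi$ is the blow up of the origin, then Theorem
\ref{thm:c0} holds with $C^{1/2}(\ol\Omega)$ in place of $C^0(\ol\Omega)$.
\end{thm}

We measure H\"older continuity by the euclidean distance of $\C^n$. This implies the
estimate for the inner distance of $Y$ considered in \cite{Ru1}. A scaling argument
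replaces the integral formula of \cite{RuZe} used there.

Sections \ref{sec:weight} to \ref{sec:patch} contain the three tools, and Theorem
\ref{thm:l2} is deduced in section \ref{sec:l2}. Bounded forms are treated in section
\ref{sec:bounded}. The last section comments on the index $k_0$.

\section{Solution of the $\dq$-Equation with a Jacobian Weight}\label{sec:weight}

We quote the $L^2$-existence theorem in the following form
(\cite[Th\'eor\`eme 4.1]{De1}, \cite[Theorem VIII.6.1]{De3}).

\begin{thm}[H\"ormander, Demailly]\label{thm:HD}
Let $(Z,\beta)$ be a K\"ahler manifold of dimension $d$ which also carries some
complete K\"ahler metric. Let $L\to Z$ be a hermitian holomorphic line bundle with
curvature $i\Theta(L)\geq\beta$. Then every $\dq$-closed square-integrable
$(d,1)$-form with values in $L$ is $\dq$ of a square-integrable $(d,0)$-form with
values in $L$.
\end{thm}

From now on $\beta=i\partial\dq|z|^2$, which is twice the euclidean K\"ahler form. Let
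$\Omega\subset\subset Y$ be Stein with $0\in\Omega$. By Cartan's Theorem A, there are
entire functions $f_1,\dots,f_m$ which generate the ideal sheaf of $Y$ at each point
of $\ol\Omega$. Put
$$D:=\sum_{|I|=n-d}|df_I|^2,\qquad df_I=df_{i_1}\wedge\dots\wedge df_{i_{n-d}},$$
with norms taken in $\C^n$. Then $D$ is a finite sum of squared moduli of entire
functions, and $D>0$ on $\ol\Omega\setminus\{0\}$ by the Jacobi criterion.

\begin{lem}\label{lem:weight}
Let $a\geq0$ be an integer and $\Phi=|z|^{2a}D$. If $g$ is a $\dq$-closed
$(0,1)$-form on $\Omega^*$ with $\int_{\Omega^*}|g|^2\Phi^{-1}dV_Y<\infty$, then
$g=\dq w$ for a function $w$ with $\int_{\Omega^*}|w|^2\Phi^{-1}dV_Y<\infty$.
In particular, $w\in L^2(\Omega^*)$.
\end{lem}

\begin{proof}
Let $K$ be the canonical bundle of $\Omega^*$. Given $\alpha\in K_z$, extend it to a
$(d,0)$-covector $\widetilde\alpha$ of $\C^n$ and define $\sigma_I(\alpha)$ by
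$$\widetilde\alpha\wedge df_I=\sigma_I(\alpha)\,dz_1\wedge\dots\wedge dz_n.$$
The choice of $\widetilde\alpha$ does not matter, because $df_I$ lies in the top
exterior power of the conormal space of $Y$. So $\sigma_I$ is a holomorphic section of
$K^{-1}$. Unitary coordinates with $T_zY=\C^d\times\{0\}$ show that $|\sigma_I|=|df_I|$.
For a local holomorphic frame $e$ of $K$, we thus have
$$|e^{-1}|^2\,D^{-1}=\Big(\sum\nolimits_I|\sigma_I(e)|^2\Big)^{-1}.$$
Consequently, the metric $|\cdot|^2\,\Phi^{-1}e^{-|z|^2}$ on $K^{-1}$ has curvature
$$i\partial\dq\Big(\log\sum\nolimits_I|\sigma_I(e)|^2+a\log|z|^2+|z|^2\Big)\geq\beta.$$
A $(0,q)$-form is the same thing as a $(d,q)$-form with values in $K^{-1}$, and $|z|$
is bounded on $\Omega$. Hence Theorem \ref{thm:HD} gives the assertion, provided that
$\Omega^*$ has a complete K\"ahler metric.

Such a metric is obtained in the usual way (cf.\ \cite{De1}). As $\Omega$ is Stein, it
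has a plurisubharmonic exhaustion function $\psi\geq0$ which is smooth on $\Omega^*$.
Let $R>\sup_\Omega|z|$ and $\tau=-\log\log(R^2/|z|^2)$. Then
$$\beta+i\partial\dq(\psi^2+\tau)\ \geq\
\beta+2i\partial\psi\wedge\dq\psi+i\partial\tau\wedge\dq\tau .$$
For the K\"ahler metric on the left, the exhaustion function $\psi-\tau$ of $\Omega^*$
has bounded gradient. So this metric is complete.
\end{proof}

\section{Square-Integrability at the Singular Point}\label{sec:poincare}

The next lemma is a Poincar\'e inequality. Since nothing is assumed about the growth
of $u$ at the origin, we do not cut off $u$. We cut off the form $\beta^{d-1}$
instead, and for $d\geq2$ this can be done so that it stays closed.

\begin{lem}\label{lem:poincare}
Let $d\geq2$. Suppose that $u\in L^2_{loc}(Y^*)$ vanishes for $|z|>R$ and that
$\dq u\in L^2_{0,1}(Y^*)$. Then $u\in L^2(Y^*)$.
\end{lem}

\begin{proof}
Choose a smooth function $\theta:\C\to[0,1]$ which is $0$ near the origin and $1$
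outside the unit disc, and set
$$T_\epsilon:=\beta^{d-2}\wedge\sum_{l=1}^n\theta(z_l/\epsilon)\,i\,dz_l\wedge d\ol{z_l}.$$
This form is closed, vanishes near $0$, and satisfies
$0\leq T_\epsilon\leq\beta^{d-1}$. On each component of $Y^*$, a coordinate $z_l$ is
either identically zero or nonzero almost everywhere. So $T_\epsilon\to\beta^{d-1}$
almost everywhere on $Y^*$ as $\epsilon\to0$. For $(1,0)$-forms, consider the
semi-definite product
$$\langle\alpha,\gamma\rangle_\epsilon:=\int_{Y^*}i\alpha\wedge\ol\gamma\wedge T_\epsilon$$
and its seminorm $\|\cdot\|_\epsilon$.

By ellipticity, $u\in W^{1,2}_{loc}(Y^*)$, and $\supp u\cap\supp T_\epsilon$ is compact
in $Y^*$. So we may apply Stokes' theorem to $iu\,d\ol u\wedge T_\epsilon$ and to
$i|u|^2\,\dq|z|^2\wedge T_\epsilon$. The first form gives
$\|\partial u\|_\epsilon=\|\partial\ol u\|_\epsilon$. The second gives
$$A_\epsilon:=\int_{Y^*}|u|^2\beta\wedge T_\epsilon
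=-\big\langle\partial u,\,u\,\partial|z|^2\big\rangle_\epsilon
-\big\langle\partial\ol u,\,\ol u\,\partial|z|^2\big\rangle_\epsilon .$$
Since $i\partial|z|^2\wedge\dq|z|^2\leq|z|^2\beta$, the Cauchy--Schwarz inequality
yields $A_\epsilon\leq2R\,\|\partial\ol u\|_\epsilon A_\epsilon^{1/2}$. As $A_\epsilon$
is finite,
$$A_\epsilon\leq4R^2\int_{Y^*}i\partial\ol u\wedge\dq u\wedge\beta^{d-1}.$$
The right hand side is a constant multiple of $\|\dq u\|^2_{L^2}$, and Fatou's lemma
finishes the proof.
\end{proof}

\section{Patching Local Solutions along the Exceptional Set}\label{sec:patch}

Let $\Omega\subset\subset Y$ be Stein with $0\in\Omega$. Cover $X$ by finitely many
coordinate polydiscs $U_j\subset\subset\pi^{-1}(\Omega)$, each of the form
$\Delta\times\Delta^{d-1}$ in coordinates $(s_j,t_j)$ which extend to a neighborhood of
$\ol{U_j}$ and in which $X=\{s_j=0\}$. Function spaces on $U_j$ refer to the euclidean
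metric of these coordinates. Note that \eqref{eq:k0} and $|z|\leq C|s_j|$ hold on all
of $U_j$.

Let $\II$ be the ideal sheaf of $X$, so that $\II^\mu/\II^{\mu+1}\cong\OO(N^{-\mu})$
for every $\mu\in\Z$. Recall that a holomorphic function on the complement of $X$
extends across $X$ if it is locally square-integrable there, as one sees from its
Laurent series in $s_j$.

\begin{lem}\label{lem:patch}
Let $k\geq-k_0$, and suppose that $H^1(X,\OO(N^{-\mu}))=0$ for every $\mu\geq k$. Let
$\omega\in L^2_{0,1}(\Omega^*)$ have primitives $u_j$ on $U_j\setminus X$ with
$s_j^{-k}u_j\in L^2_{loc}(U_j)$, and let $\dq\omega=0$. Then $\omega$ has a primitive
$\eta$ on $\Omega^*$ which is square-integrable outside every neighborhood of the
origin and satisfies $\eta-u_j\in\Gamma(U_j,\II^k)$ for all $j$.
\end{lem}

\begin{proof}
Let $\Phi=|z|^{2(k+k_0)}D$. By the Nullstellensatz there is an integer $\nu\geq k$ with
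\begin{equation}\label{eq:nu}
\Phi\geq c\,|s_j|^{2\nu}\quad\mbox{ on each } U_j .
\end{equation}

The differences $u_i-u_j$ are holomorphic outside $X$, so the integrability assumption
makes them sections of $\II^k$. Suppose that they are sections of $\II^\mu$ for some
$\mu\geq k$. Modulo $\II^{\mu+1}$, they form a cocycle with values in $\OO(N^{-\mu})$.
The first \v{C}ech cohomology of any cover injects into $H^1(X,\OO(N^{-\mu}))=0$. Hence
there are holomorphic functions $a_j$ on $\Delta^{d-1}$ with
$$u_i-u_j\equiv a_i(t_i)\,s_i^\mu-a_j(t_j)\,s_j^\mu\mod\II^{\mu+1}.$$
Replacing $u_j$ by $u_j-a_j(t_j)s_j^\mu$ affects neither the hypotheses nor the
conclusion of the lemma. After $\nu-k$ such replacements, all $u_i-u_j$ are sections
of $\II^\nu$.

Choose $\chi_j\in C^\infty_{cpt}(U_j)$ with $\sum\chi_j=1$ near $X$, and put
$$v:=\sum\nolimits_j\chi_ju_j,\qquad g:=\omega-\dq v .$$
Both are square-integrable outside every neighborhood of the origin, and $\dq g=0$.
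Near a point of $X\cap U_i$,
$$g=\dq(u_i-v)=\sum\nolimits_j(u_i-u_j)\,\dq\chi_j,$$
which is $s_i^\nu$ times a smooth form. Up to a constant factor, $|g|^2dV_Y$ equals
$i\ol g\wedge g\wedge\beta^{d-1}$, and $\beta$ is smooth on $M$. So
$|g|^2dV_Y\leq C|s_i|^{2\nu}dV_{\C^d}$ near that point. Together with \eqref{eq:nu},
this shows that $\int_{\Omega^*}|g|^2\Phi^{-1}dV_Y<\infty$.

Let $w$ be the solution of $\dq w=g$ from Lemma \ref{lem:weight}, and let $\eta:=v+w$.
Then $\dq\eta=\omega$, and $\eta$ is square-integrable outside every neighborhood of
the origin. On $U_j$ we have $\delta/\Phi\geq c|s_j|^{-2k}$, so
$s_j^{-k}w\in L^2(U_j)$. Therefore $s_j^{-k}(\eta-u_j)$ belongs to $L^2_{loc}(U_j)$.
Being holomorphic outside $X$, it is holomorphic on $U_j$.
\end{proof}

\section{Solvability in the $L^2$-Sense (Theorem \ref{thm:l2})}\label{sec:l2}

Let $\omega\in L^2_{0,1}(\Omega^*)$ be $\dq$-closed. The differential of $\pi$ is
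bounded on $U_j$, so the coefficients of $\omega$ in the coordinates $(s_j,t_j)$ are at
most $C|\omega|$. By \eqref{eq:k0}, the form $s_j^{k_0}\omega$ is therefore
square-integrable on
$$U_j\setminus X=(\Delta\setminus\{0\})\times\Delta^{d-1}.$$
It is $\dq$-closed on this bounded pseudoconvex domain. By H\"ormander's theorem
\cite{Hoe}, which is the flat case of Theorem \ref{thm:HD}, it has a primitive
$b_j\in L^2(U_j)$. Now Lemma \ref{lem:patch}, with $k=-k_0$ and $u_j=s_j^{-k_0}b_j$,
gives a primitive $\eta$ of $\omega$ on $\Omega^*$ which is square-integrable outside
every neighborhood of the origin.

Let $d\geq2$. Take a smooth cut-off function $\chi$ on $\C^n$ which is $1$ near the
origin and whose support meets $Y$ in a compact subset of $\Omega$. Then
$\dq(\chi\eta)=\chi\omega+\eta\,\dq\chi$ is square-integrable. By Lemma
\ref{lem:poincare}, so is $\chi\eta$. Thus $\eta\in L^2(\Omega^*)$.

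If $d=1$, then $X$ is finite and we can take the $U_j$ to be disjoint discs, on which
$\delta$ is comparable to some power $|s_j|^{2m_j}$. With $m_j$ in place of $k_0$, the
local solutions $u_j$ above are square-integrable on $Y$. The form
$\omega-\dq\sum\chi_ju_j$ vanishes near the origin, and Lemma \ref{lem:weight} again
gives a primitive of $\omega$ in $L^2(\Omega^*)$.

So $\dq$ maps the Hilbert space
$\{\eta\in L^2(\Omega^*):\dq\eta\in L^2_{0,1}(\Omega^*)\}$, with the graph norm,
continuously onto the Hilbert space of $\dq$-closed forms in $L^2_{0,1}(\Omega^*)$. The
open mapping theorem provides the constant $C_\Omega$, and Theorem \ref{thm:l2} is
proved.\qed

\section{Bounded Forms and Cones (Theorems \ref{thm:c0} and \ref{thm:hoelder})}
\label{sec:bounded}

We need two classical facts about $\C^d$ (see \cite[Chapters IV and V]{Ra}).

\begin{itemize}
\item[(a)] A function $u$ with bounded $\dq u$ is locally of class $C^{1/2}$. On compact
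subsets, its $C^{1/2}$-norm is at most $C(\|u\|_{L^\infty}+\|\dq u\|_{L^\infty})$.
\item[(b)] On a bounded strictly convex domain $G$ with $C^2$-boundary, each bounded
$\dq$-closed $(0,1)$-form has a primitive in $C^{1/2}(\ol G)$.
\end{itemize}

The estimate behind (b) is usually stated for smooth forms. It carries over to bounded
ones by dilation, convolution and the Arzel\`a--Ascoli theorem.

The boundary of $\Omega$ is handled by Grauert's bump method
(cf.\ \cite[IV.7]{LiMi}), which we recall in the form we need.

\begin{lem}\label{lem:bump}
Let $\Omega\subset\subset Y$ be strongly pseudoconvex with $0\in\Omega$, and let
$\omega\in L^\infty_{0,1}(\Omega^*)$ be $\dq$-closed. Then $\omega=\omega'+\dq h$ on
$\Omega^*$, where $h\in C^{1/2}(\ol\Omega)$ vanishes near $0$, and $\omega'$ is bounded
and $\dq$-closed on $(\Omega')^*$ for a Stein neighborhood $\Omega'\subset\subset Y$ of
$\ol\Omega$.
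\end{lem}

\begin{proof}
Let $\rho$ be a strictly plurisubharmonic defining function near $b\Omega$. Cover
$b\Omega$ by coordinate balls $B_l=\{|\zeta|<1\}$, $1\leq l\leq r$, centered on
$b\Omega$, such that $\rho$ has positive definite real Hessian on
$\ol{3B_l}\subset Y^*$. Choose $0\leq\theta_l\in C^\infty_{cpt}(B_l)$ with
$\sum\theta_l>0$ on $b\Omega$, and put
$$\rho_l=\rho-\epsilon(\theta_1+\dots+\theta_l),\qquad \Omega_l=\Omega\cup\{\rho_l<0\}.$$
For small $\epsilon>0$, all $\rho_l$ are strictly convex on all the balls $\ol{3B_i}$,
and $\Omega':=\Omega_r$ is a strongly pseudoconvex neighborhood of $\ol\Omega$. It is
Stein by \cite{Na}.

Let $\omega_0=\omega$, and suppose that $\omega_{l-1}$ is bounded and $\dq$-closed on
$\Omega_{l-1}^*$. For large $A$, the set
$$G=\big\{\zeta\in3B_l:\ \rho_{l-1}+A\max(0,|\zeta|^2-4)^3<0\big\}$$
is a strictly convex $C^2$-domain with $\Omega_{l-1}\cap2B_l\subset G\subset\Omega_{l-1}$.
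By (b), $\omega_{l-1}=\dq h_l$ on $G$ with $h_l\in C^{1/2}(\ol G)$. Let
$\kappa_l\in C^\infty_{cpt}(2B_l)$ be $1$ on $B_l$. Then
$\omega_l:=\omega_{l-1}-\dq(\kappa_lh_l)$ vanishes on $\Omega_{l-1}\cap B_l$, so it
extends by zero to a bounded $\dq$-closed form on $\Omega_l^*$. Take $\omega'=\omega_r$
and $h=\sum\kappa_lh_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:c0}]
Decompose $\omega$ as in Lemma \ref{lem:bump}, and use the polydiscs $U_j$ of section
\ref{sec:patch} for the domain $\Omega'$. The coefficients of $\omega'$ on $U_j$ are
bounded. So $\omega'$ is $\dq$-closed across $X$: cutting off a test form in
$\{|s_j|<\epsilon\}$ produces a term of size $O(1/\epsilon)$ on a set of volume
$O(\epsilon^2)$. By H\"ormander's theorem and (a), $\omega'$ has a primitive $u_j$ on
$U_j$ which is locally of class $C^{1/2}$.

Write $(s,t)$ for $(s_j,t_j)$. Since $\pi(0,t)=0$, we have $\partial\pi/\partial t=O(|s|)$,
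and hence $\dq_tu_j=O(|s|)$. Testing against forms in $t$ and letting $s\to0$, we find
that $u_j(0,t)$ is holomorphic. After subtracting this function, we have
$u_j=O(|s|^{1/2})$ locally on $U_j$, so that $s^{-1}u_j\in L^2_{loc}(U_j)$.

Lemma \ref{lem:patch} with $k=1$ now gives a primitive $\eta'$ of $\omega'$ on
$(\Omega')^*$ with $\eta'-u_j\in\Gamma(U_j,\II)$. The function $\eta:=\eta'+h$ solves
$\dq\eta=\omega$ on $\Omega^*$ and satisfies
\begin{equation}\label{eq:decay}
\eta=O(|s_j|^{1/2})\quad\mbox{ near each point of } X\cap U_j .
\end{equation}
Thus $\eta(z)\to0$ as $z\to0$. By (a), $\eta$ is locally of class $C^{1/2}$ on
$\ol\Omega\setminus\{0\}$. So $\eta\in C^0(\ol\Omega)$. The constant $C_\Omega$ is
obtained from the open mapping theorem as in section \ref{sec:l2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hoelder}]
It remains to examine the solution $\eta$ just constructed near the origin. For the
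blow up of a cone, $|z|$ is comparable to $|s_j|$. So \eqref{eq:decay} says that
$|\eta(z)|\leq C|z|^{1/2}$. For small $r>0$, the functions
$$\eta_r(z):=r^{-1/2}\eta(rz)$$
and the forms $\dq\eta_r$ are therefore uniformly bounded on $Y\cap\{1/4<|z|<2\}$. By
(a), the $\eta_r$ are uniformly bounded in $C^{1/2}$ on the compact subset
$Y\cap\{1/2\leq|z|\leq1\}$ of the manifold $Y^*$. Scaling back gives
$$|\eta(z)-\eta(z')|\leq C|z-z'|^{1/2}$$
for $r/2\leq|z'|\leq|z|=r$. If $|z'|<|z|/2$, the same inequality follows from
$|z-z'|\geq|z|/2$ and the bound on $|\eta|$. Hence $\eta\in C^{1/2}(\ol\Omega)$, and the
open mapping theorem gives the estimate.
\end{proof}

\section{A Remark on the Index $k_0$}\label{sec:remark}

In the arXiv version of \cite{Ru1}, the density is written as $\delta=|J|^2$ with $J$
holomorphic, and the index is the order of $J$ along $X$. Whenever $\delta$ is
comparable to such a function $|J|^2$, this order is our $k_0$, because $J$ has no
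zeros outside $X$. For cones of dimension $d\geq2$, one obtains $k_0=d-1$. In this
situation Lemma \ref{lem:patch} already yields $\eta\in L^2(\Omega^*)$, and section
\ref{sec:poincare} can be skipped.

In general no such $J$ exists. Let $Y$ be the image of $\C^2$ under
$(x,y)\mapsto(x,y^2,y^3,x^2y)$, and let $M$ be the blow up of $\C^2$ at the origin. In
the chart $x=s$, $y=st$, the density $\delta$ is comparable to $|s|^4(|s|^2+|t|^2)$.
Lemma \ref{lem:poincare} is what allows us to work with the one-sided bound
\eqref{eq:k0}.

One might then prefer to take as index the largest order $k_1\leq k_0$ to which
$\delta^{1/2}$ vanishes at generic points of a component of $X$. If $N$ is negative,
as it is taken to be in \cite{Ru1}, this leads to the same hypothesis. For $d\geq3$,
Kodaira's theorem gives $H^1(X,\OO(N^\mu))=0$ for all $\mu\geq1$, so the index plays no
role. For $d=2$, vanishing for $0\leq\mu\leq k_1$ forces each component of $X$ to be a
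rational curve with $N=\OO(-1)$, and forces $k_1=1$. Such a curve contracts to a smooth
point, and $k_1=1$ means that the induced map to $\C^n$ is an immersion at this point.
Hence $k_0=1$ as well.

\begin{thebibliography}{FOV2}

\bibitem[De1]{De1} J.-P. Demailly, Estimations $L^2$ pour l'op\'erateur $\dq$ d'un
fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne
compl\`ete, {\it Ann. Sci. \'Ecole Norm. Sup.} (4) {\bf 15} (1982), 457--511.

\bibitem[De2]{De2} J.-P. Demailly, Mesures de Monge--Amp\`ere et caract\'erisation
g\'eom\'etrique des vari\'et\'es alg\'ebriques affines, {\it M\'em. Soc. Math. France}
{\bf 19} (1985).

\bibitem[De3]{De3} J.-P. Demailly, {\it Complex Analytic and Differential Geometry},
online book, version of June 2012.

\bibitem[FOV1]{FOV1} J. E. Forn{\ae}ss, N. {\O}vrelid, S. Vassiliadou, Semiglobal
results for $\dq$ on a complex space with arbitrary singularities, {\it Proc. Amer.
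Math. Soc.} {\bf 133} (2005), 2377--2386.

\bibitem[FOV2]{FOV2} J. E. Forn{\ae}ss, N. {\O}vrelid, S. Vassiliadou, Local $L^2$
results for $\dq$: the isolated singularities case, {\it Internat. J. Math.} {\bf 16}
(2005), 387--418.

\bibitem[GoSt]{GoSt} X. Gong, L. Stolovitch, Equivalence of neighborhoods of embedded
compact complex manifolds and higher codimension foliations, {\it Arnold Math. J.}
{\bf 8} (2022), 61--145.

\bibitem[Gr]{Gr} H. Grauert, \"Uber Modifikationen und exzeptionelle analytische
Mengen, {\it Math. Ann.} {\bf 146} (1962), 331--368.

\bibitem[H\"o]{Hoe} L. H\"ormander, $L^2$ estimates and existence theorems for the
$\dq$ operator, {\it Acta Math.} {\bf 113} (1965), 89--152.

\bibitem[LiMi]{LiMi} I. Lieb, J. Michel, {\it The Cauchy--Riemann Complex}, Vieweg,
2002.

\bibitem[Na]{Na} R. Narasimhan, The Levi problem for complex spaces II, {\it Math.
Ann.} {\bf 146} (1962), 195--216.

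\bibitem[{\O}V]{OvVa} N. {\O}vrelid, S. Vassiliadou, $L^2$-$\dq$-cohomology groups of
some singular complex spaces, {\it Invent. Math.} {\bf 192} (2013), 413--458;
arXiv:1101.1860.

\bibitem[Ra]{Ra} R. M. Range, {\it Holomorphic Functions and Integral Representations
in Several Complex Variables}, Springer, 1986.

\bibitem[Ru1]{Ru1} J. Ruppenthal, About the $\dq$-equation at isolated singularities
with regular exceptional set, {\it Internat. J. Math.} {\bf 20} (2009). We refer to the
version arXiv:0803.0152.

\bibitem[Ru2]{Ru2} J. Ruppenthal, The $\dq$-equation on homogeneous varieties with an
isolated singularity, {\it Math. Z.} {\bf 263} (2009); arXiv:0803.1188.

\bibitem[Ru3]{Ru3} J. Ruppenthal, $L^2$-theory for the $\dq$-operator on compact
complex spaces, {\it Duke Math. J.} {\bf 163} (2014); arXiv:1004.0396.

\bibitem[RuZe]{RuZe} J. Ruppenthal, E. S. Zeron, An explicit $\dq$-integration formula
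for weighted homogeneous varieties, {\it Michigan Math. J.} {\bf 58} (2009);
arXiv:0803.0136.

\end{thebibliography}

\end{document}
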